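\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\KMW}{\mathbf K^{MW}_1}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
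\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Generically isomorphic principal bundles over affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular semi-local domain containing a field $k$ of characteristic zero, with fraction field $K$. Let $G$ be a totally isotropic reductive $R$-group scheme and $A$ any $k$-algebra. The map
$$H^1_{\et}(A\otimes_kR,G)\to H^1_{\et}(A\otimes_kK,G)$$
is known to have trivial kernel. We prove that its fibre through a class is a single point whenever that class comes from a Zariski locally trivial bundle on a smooth affine $R$-scheme. Hence the map is injective for $\GL_n$, $\SL_n$ and $\Symp_{2n}$. For regular $A$ and every $G$ as above, it is injective on Zariski locally trivial bundles. In each positive characteristic, injectivity fails for some $\SL_n$ and a smooth $A$.
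\end{abstract}

\maketitle

\section{Introduction}

The adjoint quotient of a reductive group scheme $G$ over a scheme $S$ is a product of Weil restrictions $R_{S_i/S}G_i$, where $S_i\to S$ is finite \'etale and $G_i$ has simple geometric fibres \cite[Exp.~XXIV, 5.10]{SGA3}. One calls $G$ {\it totally isotropic} if, Zariski locally on $S$, each $G_i$ contains $\Gm$. Isotropic simple groups and quasi-split groups are examples. A {\it $G$-bundle} is an \'etale $G$-torsor.

Let $R$ be a regular semi-local domain containing a field $k$, with fraction field $K$. For a reductive $R$-group scheme $G$ and a commutative $k$-algebra $A$, consider the map
\begin{equation}\label{eq:map}
H^1_{\et}(A\otimes_kR,G)\to H^1_{\et}(A\otimes_kK,G).
\end{equation}
Panin and Stavrova \cite[Theorem 1.1]{PS} (see also \cite{PSV}) proved that its kernel is trivial if $k$ is infinite and perfect, $A$ is Noetherian, and $G$ is isotropic, simple and simply connected. Fedorov \cite[Theorem 1]{F2} extended this to all totally isotropic $G$, with $R$ geometrically regular over any field; another proof is in \cite{Ce}. The case $A=k$ is the Grothendieck--Serre conjecture, for which see \cite{FP} and, in mixed characteristic, \cite{CF,Liu}.

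For $A=k$, triviality of the kernel for all groups implies injectivity, by twisting. For general $A$ the twisted group lives over $A\otimes_kR$ and not over $R$, so the results above do not apply to it. We show that the other fibres of \eqref{eq:map} behave differently in characteristic zero and in characteristic $p$.

Call a $G$-bundle over an affine $R$-scheme {\it admissible} if it is the pull-back, along an $R$-morphism, of a Zariski locally trivial $G$-bundle over a smooth affine $R$-scheme.

\begin{thm}\label{th:main}
Let $R$ be a regular semi-local domain containing a field $k$ of characteristic $0$, with fraction field $K$. Let $G$ be a totally isotropic reductive $R$-group scheme, and let $A$ be any $k$-algebra.

Let $P_1$ and $P_2$ be $G$-bundles over $A\otimes_kR$, with $P_1$ admissible. If they are isomorphic over $A\otimes_kK$, then they are isomorphic.
\end{thm}

For trivial $P_1$ this is the characteristic zero case of the theorems of \cite{PS,F2}. Popescu's theorem reduces it to the following special case.

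\begin{thm}\label{th:geom}
Theorem~\ref{th:main} holds if $k$ is finitely generated over $\QQ$, $A$ is of finite type over $k$, and $R$ is the semi-local ring of finitely many points on a smooth affine $k$-variety.
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}. As in \cite{PS}, we pass to a curve over $R$ and finish with a statement about bundles on a line, which we take in the following form.

\begin{thm*}[{\cite[Theorem 4.2]{CF}}]
Let $H$ be a totally isotropic reductive group scheme over a ring $B$. An $H$-bundle over $\PP^1_B$ that is trivial at infinity is trivial over $\Aff^1_B$.
\end{thm*}

The earlier proofs make the group constant along the curve by passing to a cover. This is in general impossible for $\Aut(P_1)$. Instead we make its classifying space constant in $\Aff^1$-homotopy theory, to the extent needed (Theorem~\ref{th:transport}). Apart from its fundamental group, $BG$ is rationally a product of Eilenberg--Mac Lane spaces, so its base point can be moved by translation; we deduce this from a theorem of Asok, Fasel and Hopkins \cite{AFH}. The torsion is controlled by a form of Suslin's rigidity argument \cite{Su} (compare \cite{AD}). A topological analogue is the finiteness of the number of homotopy types of gauge groups \cite{CS}.

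\begin{cor}\label{cor:reg}
Let $k$, $R$, $G$ be as in Theorem~\ref{th:main}, and let $A$ be a regular $k$-algebra. Then the map
$$H^1_{\Zar}(A\otimes_kR,G)\to H^1_{\Zar}(A\otimes_kK,G)$$
is injective.
\end{cor}
\begin{proof}
By \cite{Po}, $A$ is a filtered colimit of smooth $k$-algebras $A_i$. A Zariski locally trivial bundle comes from such a bundle over some $A_i\otimes_kR$, so it is admissible.
\end{proof}

\begin{cor}\label{cor:GL}
Let $k$, $R$ be as in Theorem~\ref{th:main}, and let $A$ be any $k$-algebra. Then \eqref{eq:map} is injective for $G=\GL_n$, $\SL_n$ and $\Symp_{2n}$. In particular, finitely generated projective $A\otimes_kR$-modules that become isomorphic over $A\otimes_kK$ are isomorphic.
\end{cor}
\begin{proof}
A $G$-bundle is defined over a finitely generated $R$-algebra, that is, over a closed subscheme of some $\Aff^m_R$. It extends to an affine \'etale neighbourhood of this subscheme \cite[Theorem 2.1.6]{BC}. For these groups all bundles are Zariski locally trivial, so all bundles over affine $R$-schemes are admissible.
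\end{proof}

In contrast with the triviality of the kernel, both corollaries are false in every positive characteristic. We prove this in Section~\ref{sec:p}.

\begin{thm}\label{th:p}
Let $k$ be a field of characteristic $p>0$, and let $n\ge3$ be a power of $p$. There exist a smooth $k$-algebra $A$, a one-dimensional local ring $R$ of a smooth $k$-variety, and two $\SL_n$-bundles over $A\otimes_kR$ that are isomorphic over $A\otimes_kK$, but whose underlying projective $A\otimes_kR$-modules are not isomorphic.
\end{thm}

{\bf Remark 1.} The isotropy hypothesis cannot be omitted, even for trivial $P_1$ \cite[\S2.3]{F1}. Some hypothesis on $P_1$ is needed too, even for split $G$. Let $\mathbb H$ be the real quaternions, and let $M$ be a non-free projective ideal of $\mathbb H[x,y]$ \cite{OS}. By Quillen patching, $M$ stays non-free over $\mathbb H\otimes R[y]$ for some local ring $R$ of $\mathbb R[x]$, while it is free over $\mathbb H\otimes K[y]$. Since $\Pic R[y]=0$, the algebras $\End M$ and $\mathbb H\otimes R[y]$ give distinct $\PGL_2$-bundles with the same image under \eqref{eq:map}.

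\smallskip
{\bf Remark 2.} For singular $A$ and general $G$, we do not know whether it is enough in Theorem~\ref{th:main} that $P_1$ be Zariski locally trivial.

\section{Cohomology of acyclic curves}\label{sec:acyclic}

Until the end of Section~\ref{sec:proof}, all schemes are over $\QQ$. Sheaves and cohomology are taken in the Nisnevich topology unless marked otherwise. A scheme is {\it essentially smooth} over a base if it is a cofiltered limit of smooth affine schemes with \'etale transition maps. Sheaves are evaluated on such schemes by passing to the colimit.

An {\it acyclic curve} over an affine scheme $T$ is a morphism $p:D\to T$ with a section $s$, such that
\begin{itemize}
\item[(i)] $D$ is a cofiltered limit of affine \'etale $\Aff^1_T$-schemes, called its {\it stages};
\item[(ii)] every geometric fibre $D_{\bar t}$ is connected, and $H^1_{\et}(D_{\bar t},\ZZ/N)=0$ for all $N\ge1$.
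\end{itemize}

\begin{lem}\label{lem:hens}
Let $(T,T_0)$ be a Noetherian henselian pair and $D'\to T$ an acyclic curve. The henselization $D$ of $D'$ along $D_0=D'\times_TT_0$ is an acyclic curve over $T$.
\end{lem}
\begin{proof}
Condition (i) is clear, and the section lifts to $D$ because $T$ is henselian. Let $j:\bar t\to T$ be a geometric point and $\mathcal F=j_*\ZZ/N=Rj_*\ZZ/N$. In \'etale cohomology we have
\begin{align*}
R\Gamma(D_{\bar t},\ZZ/N)&=R\Gamma(D,p^*\mathcal F)=R\Gamma(D_0,p^*\mathcal F)\\
&=R\Gamma(T_0,\mathcal F)=R\Gamma(T,\mathcal F)=\ZZ/N.
\end{align*}
The first equality is smooth base change. The second and fourth are Gabber's affine base change theorem \cite{Ga}. The third holds because $D_0\to T_0$ is locally acyclic with acyclic geometric fibres, hence acyclic \cite[Exp.~XV, \S1]{SGA4}.
\end{proof}

In the rest of this section, $D$ is an acyclic curve over a field $L$ of finite transcendence degree over $\QQ$. We take its stages $C$ to be connected. They are geometrically connected, having the rational point $x_0$ given by $s$. For any finite Galois module $\mathcal F$,
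\begin{equation}\label{eq:acyc}
H^*_{\et}(D,\mathcal F)=H^*_{\et}(L,\mathcal F).
\end{equation}
By the Kummer sequence, $\Pic D$ is divisible. All this applies equally to $D_{L'}$ for a finite extension $L'/L$. Note that $H^1(D,-)$ is right exact.

We use Morel's theory of strictly $\Aff^1$-invariant sheaves $M$ on smooth $L$-schemes \cite[Chapters 2--6]{Mo}. These sheaves are unramified and stable under kernels and cokernels, and their cohomology is computed by the Rost--Schmid complex. The contraction $M_{-1}=\underline{\Hom}(\KMW,M)$ is a module over the Grothendieck--Witt sheaf. We write $[u]m$ for the value of $m\in M_{-1}$ on the symbol $[u]$, and put $h=1+\langle-1\rangle$, so that $ha=\operatorname{rk}(a)h$. If $\OO$ is a discrete valuation ring with uniformizer $\varpi$, $u\in\OO^\times$ and $m\in M_{-1}(\OO)$, then
\begin{equation}\label{eq:res}
\partial\bigl([u\varpi^e]m\bigr)=e_\epsilon\langle\bar u\rangle\bar m,
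\end{equation}
where $e_\epsilon$ has rank $e$ and equals $(e/2)h$ for even $e$.

\begin{lem}\label{lem:MW}
$H^1(D,\KMW/Nh)=0$ for every $N\ge1$.
\end{lem}
\begin{proof}
Let $\mathbf I$ be the fundamental ideal of the Witt sheaf. The map $u\mapsto h[u]$ gives an exact sequence
$$\Gm/N\to\KMW/Nh\to\mathbf I\to0.$$
As $\Pic D$ is divisible, it suffices to show that $H^1(D,\mathbf I)=0$.

By \cite{OVV}, $\mathbf I^n/\mathbf I^{n+1}$ is the sheaf $\HH^n$ associated with $H^n_{\et}(-,\ZZ/2)$. The group $H^1(D,\HH^n)$ is the kernel of $H^{n+1}_{\et}(D,\ZZ/2)\to H^0(D,\HH^{n+1})$. It vanishes by \eqref{eq:acyc} and evaluation at $x_0$. So it suffices to show that $H^1(C,\mathbf I^n)=0$ for all stages $C$ and one $n$.

Take $n$ greater than the virtual cohomological $2$-dimension of all the fields $L(C)$. By \cite[\S8]{Ja}, $H^1(C,\mathbf I^n)=H^1(C_r,\ZZ)$, where $C_r$ is the real spectrum. Since $C$ is \'etale over $\Aff^1$, its points over any real closure of $L$ form a disjoint union of open intervals. The space of orderings of $L$ is profinite, so $H^1(C_r,\ZZ)=0$.
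\end{proof}

\begin{lem}\label{lem:rigid}
Let $M$ be a strictly $\Aff^1$-invariant sheaf over $L$ such that $M\otimes\QQ$ vanishes over $\bar L$. Then for every $j\ge1$,
$$H^0(D,M_{-j})=M_{-j}(L),\qquad H^1(D,M_{-j})=0.$$
\end{lem}
\begin{proof}
The hypothesis passes to contractions, so we may take $j=1$.

{\it Step 1. For a field $F\supset L$, every $m\in M_{-1}(F)$ is killed by some $Nh$.} A non-zero multiple $am$ dies in a finite extension $F[z]/(q)$. Then $[q]am\in M(F(z))$ is unramified on $\Aff^1_F$, hence constant. By \eqref{eq:res} at infinity, $am$ is killed by an element of rank $-\deg q$. Therefore $a\deg(q)hm=0$.

{\it Step 2. Vanishing of $H^1$.} For a stage $C$, the group $H^1(C,M_{-1})$ is generated by the images of the groups $H^1_x(C,M_{-1})\cong M_{-2}(L')$, where $x$ is a closed point with residue field $L'$. Suppose first that $L'=L$. By Step 1, an element $m\in M_{-2}(L)$ defines a morphism $\KMW/Nh\to M_{-1}$. The class of $m$ thus comes from $H^1(C,\KMW/Nh)$, and it dies on $D$ by Lemma~\ref{lem:MW}.

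In general, let $r:\Spec L'\to\Spec L$, and embed $\Spec L'$ in $\PP^1_L$. Purity at this point, followed by forgetting supports, gives a transfer $r_*r^*M_{-1}\to M_{-1}$. Over an $L'$-scheme, such as the henselization of $C$ at $x$, the transfer is an isomorphism on the summand of the tautological point. Since $r_*$ is exact, we get a map $H^1(C_{L'},M_{-1})\to H^1(C,M_{-1})$, compatible with change of stage. It sends the classes supported at the tautological rational point over $x$ onto the classes supported at $x$. This reduces us to the first case.

{\it Step 3. Computation of $H^0$.} Let $m\in M_{-1}(C)$ vanish at $x_0$. We must show that $m$ dies on a later stage. By Step 1, $Nhm=0$ for some $N$. Let $\bar C$ be the smooth completion of $C$, and let $J$ be its generalized Jacobian with reduced modulus $\bar C\setminus C$. Pull back the isogeny $2N:J\to J$ along $x\mapsto x-x_0$. The resulting torsor is trivial at $x_0$, so by \eqref{eq:acyc} it is trivial on some stage $C'$.

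Let $F=L(C')$, and let $x_1\in C(F)$ be given by $C'\to C$. It suffices to prove that $m(x_1)=0$. As $x_1-x_0\in2NJ(F)$, there is a function $f:\bar C_F\to\PP^1_F$ equal to $1$ on the boundary, with
$$\operatorname{div}f=x_1-x_0+2Nd,$$
where $d$ is a divisor on $C_F$ that we may take disjoint from $x_0,x_1$. Put $B=\PP^1_F\setminus\{1\}$ and $C^\circ=f^{-1}(B)\subset C_F$. Choose a regular function $z$ on $C^\circ$ that embeds each of the finite schemes $f^{-1}(0)$, $f^{-1}(\infty)$ into $\Aff^1_F$. The finite map $(f,z):C^\circ\to B\times\PP^1$ is a closed embedding over a neighbourhood of $\{0,\infty\}\subset B$. In particular $C^\circ$ is the normalization of its image $Y$.

Trivialize the canonical bundles of $C^\circ$ and $B\times\Aff^1$. Then $m$ gives a cochain of degree one, supported on $Y$, in the Rost--Schmid complex of $M$ on $B\times\PP^1$. Its differential is a sum of transfers of residues on the normalization $C^\circ$, so it is zero. We obtain $\alpha\in H^1_Y(B\times\PP^1,M)$.

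Let $y\in Y$ lie over $0$ or $\infty$. On the henselization at $y$, the class $\alpha$ is the boundary of $[\varphi]\tilde m$, where $\varphi$ is an equation of $Y$ and $\tilde m$ extends $m$. The restriction of $\varphi$ to the fibre $\PP^1_F$ vanishes at $y$ to order the ramification index of $f$. For $y\ne x_0,x_1$ this index is divisible by $2N$. By \eqref{eq:res}, the restriction of $\alpha$ to $\infty\times\PP^1$ is zero, and its restriction to $0\times\PP^1$ is a class $\langle u\rangle m(x_1)$ supported at one rational point. The two restrictions agree in $H^1(\PP^1_F,M)$, because $B\cong\Aff^1$. Cohomology supported at a rational point maps isomorphically to $H^1(\PP^1_F,M)$. Hence $m(x_1)=0$.
\end{proof}

\section{Construction of bundles over an acyclic curve}\label{sec:constr}

Let $k$, $R$, $G$ be as in Theorem~\ref{th:geom}, and put $U=\Spec R$. All limits and fibre products of spaces are homotopy limits.

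For an affine $U$-scheme $O$, let $\Sc_n(O)$ be the groupoid of those $G$-bundles over $O\times\Delta^n$ that are extended from $O$; here $\Delta^n$ is the algebraic simplex. Let $\Sc(O)$ be the realization of $\Sc_\bullet(O)$. Let $\XX$ be the motivic localization of $BG$, a pointed connected sheaf of spaces on smooth $U$-schemes. The next lemma follows an argument of Schlichting \cite{Sch} and Asok--Hoyois--Wendt \cite{AHW1,AHW2}.

\begin{lem}\label{lem:S}
{\rm(1)} We have $\pi_0\Sc(O)=H^1_{\et}(O,G)$, and $\Sc$ satisfies Zariski descent on affine $U$-schemes.

{\rm(2)} For essentially smooth $O$, the space $\XX(O)$ is naturally the union of the components of $\Sc(O)$ indexed by $H^1_{\Nis}(O,G)$.
\end{lem}
\begin{proof}
(1) The simplicial set $\pi_0\Sc_\bullet(O)$ is constant with value $H^1_{\et}(O,G)$. By Quillen patching \cite[\S3.2]{AHW2}, being extended is a Zariski local condition on $O$. So each $\Sc_n$ takes a cover by two principal opens to a cartesian square. Realization preserves these squares, since $\pi_0$ is constant \cite[\S4.2]{AHW1}. Excision for such squares implies Zariski descent \cite[\S\S2--3]{AHW1}.

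(2) For totally isotropic $G$, the functor $H^1_{\Nis}(-,G)$ is $\Aff^1$-invariant on regular affine $\QQ$-schemes (\cite[Theorem 4.4]{St}; see also \cite{Ce}). By \cite[Theorem 5.1.3]{AHW1}, $\XX(O)$ is then the realization of the groupoids of Nisnevich locally trivial bundles over $O\times\Delta^\bullet$. All these bundles are extended.
\end{proof}

We shall often pass to a base field as follows. Let $\OO$ be the henselization of a local ring of a Noetherian essentially smooth $U$-scheme, of dimension $j$ and with residue field $L$. Then
\begin{equation}\label{eq:const}
\OO\cong L[x_1,\dots,x_j]^h_{(x_1,\dots,x_j)},\qquad G_{\OO}\cong G_L\times_L\OO .
\end{equation}
On essentially smooth $\OO$-schemes, $\XX$ therefore agrees with the space built from $G_L$ over $L$, which we also denote by $\XX$. Over $L$, the sheaf $\pi_1\XX$ is strongly $\Aff^1$-invariant and unramified, and $\pi_n\XX$ is strictly $\Aff^1$-invariant for $n\ge2$ \cite[Chapter 6]{Mo}.

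Put $\Pi=\pi_1\XX$; it is a quotient of the sheaf $G$. Let $Z$ be the radical of $G$ and $G^{sc}$ the simply connected cover of its derived group. Let $\Pi'\subset\Pi$ be the image of $G^{sc}$. Commutators of $G$ lift to $G^{sc}$, so $\Pi''=\Pi/\Pi'$ is an abelian sheaf.

\begin{lem}\label{lem:pi1}
{\rm(1)} Let $S$ be smooth over $U$, or over a field $L$ as in \eqref{eq:const}. The space of lifts of a map $S\to B\Pi''$ to $B\Pi$ is non-empty and connected. It does not change when $S$ is replaced by a dense open subscheme.

{\rm(2)} On an acyclic curve $D$ over $L$, every Nisnevich torsor under $G$ or $\Pi$ is induced from a Nisnevich $Z$-torsor.
\end{lem}
\begin{proof}
(1) First work over $L$. For a discrete valuation ring $\OO\supset L$ with fraction field $F$, the group $G^{sc}(F)$ is generated by $G^{sc}(\OO)$ and the $F$-points of the unipotent radicals of two opposite parabolic subgroups. For complete $\OO$ this is \cite[Fait 4.3, Lemme 4.5]{Gi}, and the general case follows by approximating the unipotent factors. So the unramified sheaf $\pi_1^{\Aff^1}(BG^{sc})$ is birational, that is, it takes dense open embeddings to isomorphisms.

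Its presheaf image in the unramified sheaf $\Pi$ is birational too. A birational presheaf of spaces that takes disjoint unions to products is a sheaf, as one checks on distinguished squares. Hence $\Pi'$ is birational and $B\Pi'(S)=B(\Pi'(S))$.

Now let $S$ be as in the statement. The lifts form a gerbe $\mathcal G$ on $S$ that is locally $B\Pi'$. For a dense open embedding $\iota$, the map $\mathcal G\to\iota_*\iota^*\mathcal G$ is an equivalence on stalks, by the above and \eqref{eq:const}. So $\mathcal G(S)$ is the product of the generic stalks, which are non-empty and connected.

(2) By (1), $\Pi(S)\to\Pi''(S)$ is onto and $H^1(S,\Pi)=H^1(S,\Pi'')$. Thus $\Pi''$ is strongly, hence strictly, $\Aff^1$-invariant. As $D$ has cohomological dimension at most one, Lemma~\ref{lem:S} gives
$$H^1(D,G)=\pi_0\XX(D)=H^1(D,\Pi)=H^1(D,\Pi'').$$
It remains to show that $H^1(D,M)=0$ for $M=\operatorname{coker}(Z\to\Pi'')$.

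Let $\mu$ be the kernel of $G^{sc}\times Z\to G$. The boundary map $G\to\HH^1_{\et}(\mu)$ factors through $\Pi$ and embeds $M$ in the strictly $\Aff^1$-invariant sheaf $\HH^1_{\et}(\mu)$. Let $x$ be a closed point of a stage $C$, with residue field $L'$, and let $m\in M_{-1}(L')\subset H^0(L',\mu(-1))$. Consider the homomorphism
$$\nu:R_{L'/L}\Gm\to\HH^1_{\et}(\mu),\qquad u\mapsto\operatorname{Cor}_{L'/L}\bigl((u)\cup m\bigr).$$
It takes values in $M$; this is a form of the norm principle of Gille and Merkurjev. Indeed, view $\nu$ as a section over the variety $R_{L'/L}\Gm$, the complement of an irreducible hypersurface in an affine space. Its residue along the hypersurface is $m$. So its image in $\HH^1_{\et}(\mu)/M$ is unramified on the affine space, hence constant, and it vanishes at $1$.

The class of $m$ in $H^1(C,M)$ is the image of the tautological point over $x$ under $\nu_*:\Pic C_{L'}\to H^1(C,M)$. It dies on $D$, since $\Pic D_{L'}$ is divisible and $M$ has finite exponent.
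\end{proof}

We turn to the higher homotopy sheaves. Let $H$ be a split semi-simple group over a field, with maximal torus $T_H$ and Weyl group $\mathcal W$. Choose polynomials in the Chern classes of characters that give a basis of the rational Chow ring of the flag variety. They define an isomorphism of rational motives
$$M(BT_H)\cong M(BH)\otimes\bigoplus_{w\in\mathcal W}\QQ(\ell(w))[2\ell(w)],$$
as one checks over each term of the bar construction. So $M(BH)$ is a sum of motives $\QQ(j)[2j]$ with finite multiplicities. Comparing Hilbert series, we find for essentially smooth $S$
\begin{equation}\label{eq:inv}
H^{2*}(BH\times S,\QQ(*))=\Sym(X^*(T_H)_\QQ)^{\mathcal W}\otimes CH^*(S).
\end{equation}
The ring of invariants is polynomial on generators of degrees $d_i\ge2$, and it is unchanged by isogenies.

\begin{lem}\label{lem:rat}
Over $\bar L$, a system of generators for $G^{ad}$ defines a map $c:\XX\to\KK=\prod_iK(\QQ(d_i),2d_i)$ that induces isomorphisms $\pi_n\XX\otimes\QQ\cong\pi_n\KK$ for all $n\ge2$.
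\end{lem}
\begin{proof}
By Lemma~\ref{lem:S}, $\pi_n\XX=\pi_{n-1}^{\Aff^1}G$. The finite Galois cover $G^{sc}\times Z\to G$ is an $\Aff^1$-covering \cite[\S7.1]{Mo}, so we may assume that $G=G^{sc}$. Then $\XX$ and $\KK$ are simply connected.

Let $\mathbf D$ be the $\Aff^1$-localized derived category of sheaves of $\QQ$-vector spaces, without transfers. Put $\LL=\tilde\QQ[\PP^1]$. By \cite[Chapter 6]{Mo}, $\End(\LL^{\otimes n})=GW(\bar L)\otimes\QQ=\QQ$. For a complex $N$ in positive homological degrees, $\QQ[\Omega^\infty N]=\Sym(N_\QQ)$, as can be seen on stalks.

We claim that $\LL^{\otimes n}\to\QQ(n)[2n]$ is an isomorphism in $\mathbf D$. For $n\ge2$, the map $\Aff^n\setminus0\to K(\ZZ(n),2n-1)$ is a rational $\Aff^1$-equivalence over any field that is not formally real \cite[\S5]{AFH}. So $\QQ(n)[2n]$ is a non-zero direct summand of $\LL^{\otimes n}$, which is indecomposable. For $n=1$, square the homogeneous coordinates of $\PP^\infty\simeq B\Gm$. This acts by $2^j$ on the graded piece $\LL^{\otimes j}$ of the cell filtration of $\QQ[\PP^\infty]$, and also on the summand $\Sym^j(\QQ(1)[2])$. Comparing generalized eigenspaces for the eigenvalue $2$ on homology sheaves proves the claim.

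Forgetting transfers preserves colimits. So the claim implies that $\mathbf D\to DM^{\rm eff}(\bar L,\QQ)$ is fully faithful on the localizing subcategory $\mathbf T$ generated by the $\LL^{\otimes n}$, $n\ge0$. The claim also gives $\QQ[\KK]\in\mathbf T$. The Bruhat cells of $G$ are of the form $\Aff^a\times\Gm^r$ and have trivial normal bundles. By purity $\QQ[G]\in\mathbf T$, and hence $\QQ[BG]\in\mathbf T$.

Now $M(BG)$ and $M(\KK)$ are sums of motives $\QQ(j)[2j]$ with finite multiplicities, and $c$ induces an isomorphism on $H^{2*}(-,\QQ(*))$. So $c$ is an isomorphism on motives, and therefore in $\mathbf D$. Thus $H^*(\KK,\XX;M)=0$ for every strictly $\Aff^1$-invariant sheaf $M$ of $\QQ$-vector spaces. If $M=\pi_n(\KK,\XX)\otimes\QQ$ were the first non-zero rational relative homotopy sheaf, the Hurewicz theorem on stalks would give $H^n(\KK,\XX;M)=\Hom(M,M)\ne0$.
\end{proof}

The map $c$ has a form over $U$. Let $U'\to U$ be a connected finite Galois cover splitting $G$, with group $\Sigma$. Since $U'$ is semi-local, $H^{2*}(BG^{ad}_{U'},\QQ(*))$ is the ring of invariants in \eqref{eq:inv}. In each positive degree $d$ choose a $\Sigma$-stable complement $I_d$ to the decomposable elements. Put
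$$\KK(S)=\Omega^\infty\bigoplus_d\Hom_\Sigma\bigl(I_d,\,R\Gamma(S\times_UU',\QQ(d))[2d]\bigr).$$
This is a simply connected motivic space, and the inclusions of the $I_d$ define a pointed map $c:\XX\to\KK$. Over a ring $\OO$ as in \eqref{eq:const}, the cover $U'$ comes from $L$, and so does $c$, by \eqref{eq:inv}. Over $\bar L$ we recover the map of Lemma~\ref{lem:rat}.

Put $\YY=B\Pi''\times\KK$. This is a sheaf of infinite loop spaces, equipped with a map $\XX\to\YY$.

Let $T$ be a Noetherian essentially smooth $U$-scheme, $\eta$ the union of its generic points, and $p:D\to T$ an acyclic curve with section $s$. Let $\partial D$ denote the formal pushout $T\sqcup_\eta D_\eta$. That is, for a sheaf of spaces $\mathcal F$ we set
$$\mathcal F(\partial D)=\mathcal F(T)\times_{\mathcal F(\eta)}\mathcal F(D_\eta).$$

\begin{lem}\label{lem:cart}
The map $\XX(D)\to\XX(\partial D)\times_{\YY(\partial D)}\YY(D)$ is an equivalence.
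\end{lem}
\begin{proof}
Factor $\XX\to\YY$ as $\XX\to B\Pi\times\KK\to\YY$. For each factor we show that the spaces of lifts of a $D$-point over $D$ and over $\partial D$ agree. For the second factor this follows from Lemma~\ref{lem:pi1}(1): lifts over $D$ are the same as lifts over $D_\eta$, and lifts over $T$ are the same as lifts over $\eta$.

The first factor is an isomorphism on $\pi_0$ and $\pi_1$. So its fibre is connected, and the homotopy sheaves of the fibre are extensions of $\Pi$-modules $M$ of the form
$$\ker(\pi_n\XX\to\pi_n\KK)\quad\text{or}\quad\operatorname{coker}(\pi_n\XX\to\pi_n\KK),\qquad n\ge2.$$
The group $G$ acts on $\pi_n\XX$ by conjugation and on $\pi_n\KK$ trivially. Hence $Z$ acts trivially on each $M$. A $D$-point of $B\Pi\times\KK$ gives a $\Pi$-torsor $\xi$ on $D$, and twisted sheaves $M^\xi$.

Consider the Moore--Postnikov tower of the first factor. It converges on the schemes in question, since they are limits of schemes of bounded dimension. Its steps are torsors under Eilenberg--Mac Lane objects of the twisted homotopy sheaves of the fibre. So it suffices to prove that
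$$R\Gamma(D,M^\xi)\simeq R\Gamma(\partial D,M^\xi).$$
Equivalently, $s^*$ must identify the fibres of the two maps
$$R\Gamma(D,M^\xi)\to R\Gamma(D_\eta,M^\xi),\qquad R\Gamma(T,M^{s^*\xi})\to R\Gamma(\eta,M^{s^*\xi}).$$
Filter both fibres by the codimension of supports in $T$. On graded pieces, $s^*$ is the sum of the maps
\begin{equation}\label{eq:gr}
R\Gamma_{D_t}(D_\OO,M^\xi)\to R\Gamma_t(\OO,M^{s^*\xi}),\qquad\OO=\OO^h_{T,t},
\end{equation}
over the points $t\in T$ of codimension $j\ge1$.

Use \eqref{eq:const} to work over $L=k(t)$. Deformation to the normal cone identifies the source of \eqref{eq:gr} with $R\Gamma_{D_t}(D_t\times\Aff^j,M^{\xi_t})$, where $\xi_t=\xi|_{D_t}$. Indeed, the deformation space lies over $D_\OO$, so the comparison maps exist with twisted coefficients. They are equivalences locally on $D_\OO$, where $\xi$ is trivial, by homotopy purity \cite{MV}. The identification is compatible with $s$, which is transversal to $D_t$.

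By Lemma~\ref{lem:pi1}(2), $\xi_t$ comes from $Z$, so $M^{\xi_t}\cong M$. Thus \eqref{eq:gr} is, up to a shift, the map $R\Gamma(D_t,M_{-j})\to M_{-j}(L)$. It is an equivalence by Lemmas~\ref{lem:rat} and~\ref{lem:rigid}.
\end{proof}

\begin{thm}\label{th:transport}
Let $E$ be a Nisnevich locally trivial $G$-bundle over $D$. There are maps
$$\theta:\XX(V)\to\XX(D\times_TV),$$
natural in the affine pro-\'etale $T$-scheme $V$, such that $s^*\theta$ is naturally homotopic to the identity and $\theta(s^*E)\simeq E$ in $\XX(D)$.
\end{thm}
\begin{proof}
By passing to limits, it suffices to treat \'etale $V$. By Lemma~\ref{lem:pi1}(2), $E|_{D_\eta}$ is induced from a generically trivial $Z$-torsor $\Lambda$. On some stage, $\Lambda$ is given by a divisor with coefficients in the cocharacters of $Z$. The closure of this divisor extends $\Lambda$ to the whole regular stage, and the extension is Zariski locally trivial by \cite{CTS}. After dividing by $p^*s^*\Lambda$, we may assume that $s^*\Lambda$ is trivial. Twisting by $\Lambda$ is an automorphism of $\XX$ over $D$ that is the identity along $s$. So we may replace $E$ by its twist by $\Lambda^{-1}$, and assume that $E|_{D_\eta}$ is trivial.

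Then $E$ and $p^*s^*E$ are isomorphic over $D_\eta$, by an isomorphism that is the identity along $s$. So their images in $\XX(\partial D)$ are homotopic. By Lemma~\ref{lem:cart}, applied to $D_V\to V$, the map $\XX(D_V)\to\XX(\partial D_V)$ is a base change of the infinite loop map $\YY(D_V)\to\YY(\partial D_V)$. Therefore the fibre $\Phi$ of $\YY(D)\to\YY(\partial D)$ acts on $\XX(D_V)$ over $\XX(\partial D_V)$, naturally in $V$. For $V=T$ the action is transitive on the components of each fibre.

Choose $\delta\in\Phi$ carrying $p^*s^*E$ to $E$, and put $\theta(x)=\delta\cdot p^*x$. Since $s^*$ factors through $\XX(\partial D_V)$, we have $s^*\theta\simeq\id$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:geom}}\label{sec:proof}

The first lemma is a variant of the equating of group schemes in \cite{PSV}. We need a version in which the curve keeps a good compactification.

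\begin{lem}\label{lem:curve}
Let $X$ be a smooth irreducible affine $k$-variety of positive dimension, $G$ a reductive $X$-group scheme, and $0\ne f\in k[X]$. Let $U$ be the semi-localization of $X$ at finitely many points. There are an affine $U$-curve $C$, a section $\Delta:U\to C$ and a morphism $q:C\to X$ such that:
\begin{itemize}
\item[\rm(1)] $C$ is the complement of a finite \'etale divisor in a smooth projective $U$-curve with geometrically connected fibres;
\item[\rm(2)] $q\Delta$ is the canonical map, and $N=\{q^*f=0\}$ is finite over $U$;
\item[\rm(3)] there is an isomorphism $q^*G\cong G_U\times_UC$ that is the identity along~$\Delta$;
\item[\rm(4)] $C$ admits an \'etale $U$-morphism to $\Aff^1_U$.
\end{itemize}
\end{lem}
\begin{proof}
As $X$ is normal, $G$ is the twist of a split group $G_0$ by a torsor $P\to X$ under a group $H$ that is a finite extension of $G_0^{ad}$. Embed $P$ equivariantly in a representation of $H$, and normalize its projective closure. This gives a normal projective $H$-scheme $\bar P\supset P$ with a linearized very ample line bundle. Let $P_\infty$ be the reduced boundary. Let $P_{\rm bad}$ be the union of the singular loci of $\bar P$ and $P_\infty$ and of $P_\infty\cap\overline{\{f=0\}}$. It is $H$-stable and has codimension at least two.

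Twist these schemes by the $H$-torsor $P_U$. We get $U$-schemes $J\subset\bar J\supset J_\infty\supset J_{\rm bad}$ that are \'etale locally constant, with $\bar J$ projective. The scheme $J=(P\times P_U)/H$ maps to $X\times U$ and has the diagonal section $\Delta$. The two pull-backs of $P$ to $J$ are isomorphic, by the identity along $\Delta$. So (3) holds on $J$.

Cut $\bar J$ by $\dim P-1$ quadrics that contain $\Delta$ and are general on the closed fibres. By Bertini's theorem, the closed fibres of the intersection are smooth curves, transversal to $J_\infty$ and disjoint from $J_{\rm bad}$. By properness the same holds over $U$. Let $\bar C$ be the connected component containing $\Delta$, and let $C_\infty=\bar C\cap J_\infty$. Then $C=\bar C\setminus C_\infty$ satisfies (1) and (3). The scheme $N$ is closed in $\bar C$ and affine, which gives (2).

For large $e$, choose a section $z$ of $\OO(eC_\infty)$ that is general on the closed fibres. On these fibres it has poles of order exactly $e$ and only simple critical points, none of them on $N\cup\Delta$. So the zero scheme of $dz$ is finite \'etale over $U$ and disjoint from $C_\infty\cup N\cup\Delta$. Adding it to $C_\infty$ gives (4).
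\end{proof}

\begin{lem}\label{lem:section}
Let $B$ be a semi-local $\QQ$-algebra, $C$ a smooth affine $B$-curve with a section $\Delta$, and $N\subset C$ a closed subscheme finite over $B$. Let $H$ be a totally isotropic reductive group scheme over a $B$-algebra $B'$. An $H$-bundle over $C_{B'}$ that is trivial outside $N_{B'}$ is trivial along $\Delta$.
\end{lem}
\begin{proof}
Enlarge $N$ so that it contains $\Delta$. The residue fields of $B$ are infinite. So, after shrinking $C$ around $N$, there is an \'etale map $z:C\to\Aff^1_B$ that embeds $N$ and satisfies $z^{-1}(z(N))=N$ \cite[\S3]{Ce}. Glue our bundle with the trivial bundle over $(\PP^1_B\setminus z(N))_{B'}$, and apply \cite[Theorem 4.2]{CF}, quoted in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}]
Put $W=\Spec A$. Spread out $G$, the bundles $P_i$, and the data witnessing the admissibility of $P_1$, from $U$ to a smooth irreducible affine variety $X$. We may assume that $\dim X>0$ and that $P_1\cong P_2$ over $W\times X_f$ for some $f\ne0$. Apply Lemma~\ref{lem:curve}, and write $f$ also for $q^*f$.

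Let $Q_i$ be the pull-back of $P_i$ to $T_0=W\times C$ along $q$. By (3), we regard it as a $G_U$-bundle. Then $\Delta^*Q_i=P_i$, the bundle $Q_1$ is admissible, and $Q_1\cong Q_2$ over $(T_0)_f$.

{\it Step 1. The bundle $Q_2$ is Zariski locally trivial.} Let $B$ be a local ring of $T_0$. The curve $C_B=T_0\times_{W\times U}\Spec B$ has a tautological section $y$. By \cite{FP}, a Zariski locally trivial bundle on a smooth affine $U$-scheme is trivial near any finite set of points. So the pull-back of $Q_1$ to $C_B$ is trivial on an affine neighbourhood of $N_B\cup y$. On this neighbourhood $Q_2$ is trivial outside $N_B$. By Lemma~\ref{lem:section}, $y^*Q_2$ is trivial.

{\it Step 2. Passage to regular schemes.} Regard $C\times_UC$ as a curve over $C$ via $\pr_1$, with the diagonal section. By (1) and \cite[Exp.~XIII, 4.3--4.4]{SGA1}, its sequence of \'etale fundamental groups is split short exact. Let $\mathcal C\to C\times_UC$ be the pro-finite \'etale cover corresponding to the image of the splitting. The diagonal lifts to a section $s$ of $\mathcal C\to C$, and the geometric fibres of $\mathcal C\to C$ are universal covers. By (4), $\mathcal C$ is an acyclic curve over $C$.

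Embed $W$ in $\Aff^m_k$, and let $T$ be the henselization of $\Aff^m\times C$ along $T_0$. Let $D$ be the henselization of $T\times_C\mathcal C$ along $D_0=W\times\mathcal C$. By Lemma~\ref{lem:hens}, $D$ is an acyclic curve over $T$.

Sections of smooth affine schemes, as well as $G$-bundles, lift along henselian pairs \cite[Proposition 2.1.4, Theorem 2.1.6]{BC}. Hence the admissible bundle $\pr_2^*Q_1$ on $D_0$ extends to a Zariski locally trivial bundle $E$ on $D$. Likewise $Q_2$ extends to some bundle $E_2$ on $T$. Note that $s^*E$ extends $Q_1$. Let $\theta$ be given by Theorem~\ref{th:transport} for $E$.

{\it Step 3. A bundle over $D_0$.} For a principal open $O\subset T_0$, let $O^h$ be the henselization of $T$ along $O$. By Step 1, the opens $O$ on which $Q_2$ is trivial form a covering sieve $\mathcal U$. For $O\in\mathcal U$, the bundle $E_2$ is trivial on $O^h$. So $E_2$ defines a point of the first space in the sequence
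$$\lim_{\mathcal U}\XX(O^h)\xrightarrow{\ \theta\ }\lim_{\mathcal U}\XX(D\times_TO^h)\to\lim_{\mathcal U}\Sc(D_0\times_{T_0}O)\simeq\Sc(D_0),$$
where we use both parts of Lemma~\ref{lem:S}. The component of its image is the class of a $G$-bundle $Q$ over $D_0$. Since $s^*\theta\simeq\id$, we have $s^*Q\cong Q_2$.

The isomorphism $Q_1\cong Q_2$ over $(T_0)_f$ lifts to an isomorphism $s^*E\cong E_2$ over $((T_0)_f)^h$. Restrict the sequence above to the members of $\mathcal U$ contained in $(T_0)_f$. As $\theta(s^*E)\simeq E$, we find that
$$Q\cong\pr_2^*Q_1\quad\text{on the locus of $D_0$ where $\pr_1^*f$ is invertible.}$$

{\it Step 4. Conclusion.} The bundle $Q$ and the two isomorphisms descend to $W\times\mathcal C'$ for a finite \'etale stage $\mathcal C'\to C\times_UC$. Let $C'\subset\mathcal C'$ be the preimage of $\Delta$ under $\pr_2$. It is finite \'etale over $C$ via $\pr_1$, and it has the section $\Delta'=s\Delta$. The preimage $N'\subset C'$ of $N$ is finite over $U$.

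On $W\times C'$, the bundle $\pr_2^*Q_1$ is the pull-back of $P_1$ from $W\times U$. So $\operatorname{Isom}(P_1,Q)$ is a bundle over $W\times C'$ under the $W\times U$-group scheme $\Aut(P_1)$, and it is trivial outside $W\times N'$. This group scheme is Zariski locally isomorphic to $G$, hence totally isotropic. Lemma~\ref{lem:section}, with $B=R$ and $B'=A\otimes_kR$, gives
$$P_1\cong\Delta'^*Q\cong\Delta^*Q_2=P_2.$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bundles are isomorphic over $A\otimes_kR_f$ for some $f\ne0$. All the data are finitely presented, so we may assume that $A$ is of finite type. Then $A=A_0\otimes_{k_0}k$ for a finitely generated subfield $k_0$, and $A\otimes_kR=A_0\otimes_{k_0}R$. So we may assume that $k=k_0$.

By \cite{Po}, $R$ is a filtered colimit of smooth $k$-algebras. The data, including total isotropy and admissibility, descend to one of them, which we may take to be a domain. Apply Theorem~\ref{th:geom} to its semi-localization at the preimages of the maximal ideals of $R$, and base change to $R$.
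\end{proof}

\section{Proof of Theorem~\ref{th:p}}\label{sec:p}

Let $\bar C$ be an elliptic curve over $k$ with origin $o$ and invariant differential $\omega\ne0$. Put $C=\bar C\setminus o$, and let $z$ be a local parameter at $o$. Near $\{a=o\}$, the equation $z(a)=t^px$ defines a surface in $\bar C\times\Aff^2$ that is \'etale over $\Aff^2=\Spec k[t,x]$. Let $R$ be its local ring at the generic point of the curve $\{a=o,\ t=0\}$. This is a discrete valuation ring with uniformizer $t$; we denote its valuation by $v$ and its residue field by $\kappa$. For the tautological point $a\in\bar C(R)$, the form $a^*\omega$ is a unit multiple of $t^p\,dx$. Therefore
\begin{equation}\label{eq:form}
a^*\omega\wedge\dlog F\ne0\ \text{ in }\Omega^2_{K/k}\qquad\text{for all $F\in K^\times$ with }v(F)=1.
\end{equation}
The line bundle $\mathcal L=\OO(a-o)$ on $\bar C_R$ is trivial on the closed fibre.

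Let $J_m$ be the variety of idempotent $m\times m$ matrices of rank one. It is smooth and affine, and it is an affine bundle over $\PP^{m-1}$. Let $\nu$ and $\xi$ be the images of the universal idempotents on $J_2$ and $J_n$. Put $W=\Spec A=C\times J_2\times J_n$, and consider the vector bundle
$$E=(\mathcal L\otimes\nu)\oplus\nu^{-1}\oplus\mathcal L^{-1}\oplus\OO^{n-3}$$
on $W_R$. Its determinant is trivial. Since $\nu\oplus\nu^{-1}\cong\OO^2$, its restriction to $W_\kappa$ is trivial, and so surjects onto $\xi$. Put
$$E'=\ker(E\to\xi|_{W_\kappa}),\qquad E''=\ker(E\to\mathcal L^{-1}|_{W_\kappa})\cong E.$$
Both are vector bundles with determinant $t\cdot\det E$. So they are $\SL_n$-bundles, and they coincide over $W_K$. Suppose that $E'\cong E''$ as vector bundles. Then $E$ has an injective endomorphism $g$ with cokernel $\xi|_{W_\kappa}$. We derive a contradiction.

We have $K_1(C_K)=K^\times\oplus SK_1(C_K)$. By homotopy invariance and the projective bundle formula, we can write in $K_1(W_K)$
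$$[g]=\sum_w w\cdot(\{f_w\}+z_w),\qquad f_w\in K^\times,\quad z_w\in SK_1(C_K),$$
where $w$ runs over the line bundles $\xi^j\nu^e$ with $0\le j<n$ and $e\in\{0,1\}$. The boundary of $[g]$ in $K_0(W_\kappa)$ is $\xi$. Taking the ranks of its coefficients, we get $v(f_\xi)=1$ and $v(f_w)=0$ for $w\ne\xi$.

Let $\Theta$ be the affine line with $0$ and $1$ identified. Milnor patching gives
$$K_0(W_K\times\Theta)=K_0(W_K)\oplus K_1(W_K),$$
where the second summand is an ideal of square zero. The bundle obtained by gluing $E$ to itself along $g$ has class $[E]+[g]$. We compute its total exterior power $\lambda_s=\sum\lambda^is^i$.

The class $1+\{f_w\}$ is that of a line bundle. Since $K[C]$ is a Dedekind domain, $z_w$ comes from $\SL_2(K[C])$, so $2+z_w$ is the class of a rank two bundle with trivial determinant. It follows that
$$\lambda_s([E]+[g])=\lambda_s(E)\Bigl(1+\sum_w\{f_w\}\frac{ws}{1+ws}+\sum_wz_w\frac{ws}{(1+ws)^2}\Bigr).$$
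Put $l=\mathcal L-1$ and $b=\nu-1$ in $K_0(W_K)$. Then $l^2=b^2=0$, and a direct computation gives
$$\lambda_s(E)=(1+s)^n+bl\,s(1+s)^{n-2}.$$
Moreover $lz_w=0$, because $SK_1(C_K)$ is generated by classes supported at closed points.

The coefficient of $s^{n+1}$ in $\lambda_s([E]+[g])$ vanishes, since the bundle has rank $n$. Modulo $p$ we have $(1+s)^n=1+s^n$ and $(-w)^n=-1$. The coefficients of $s^i$ in the two fractions are $-(-w)^i$ and $-i(-w)^i$, so those for $i=1$ and $i=n+1$ cancel. What remains is
$$\sum_w b\,w^2(1-w)^{n-2}\,l\{f_w\}=0\qquad\text{in }K_1(W_K)/p.$$
Expand this in the basis $b^e(1-\xi)^j$, using $b\nu=b$. The coefficient of $b(1-\xi)^{n-2}$ shows that
\begin{equation}\label{eq:zero}
l\{F\}\in p\,SK_1(C_K),\qquad\text{where}\quad F=\prod_{w=\xi^j\nu^e}f_w^{\,j^{n-2}},\quad v(F)=1.
\end{equation}

On the other hand, $SK_1(C_K)=H^1_{\Zar}(\bar C_K,\mathcal K_2)/\,[o]\cdot K^\times$. Since $\bar C$ is defined over $k$, the sheaf $\Omega^2_{\bar C_K/k}$ projects onto $\OO_{\bar C}\otimes_k\Omega^2_{K/k}$. Composing this projection with $\dlog$ gives a homomorphism
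$$H^1_{\Zar}(\bar C_K,\mathcal K_2)\to H^1(\bar C,\OO)\otimes_k\Omega^2_{K/k}\cong\Omega^2_{K/k}.$$
For a line bundle $\mathcal M$, it sends $[\mathcal M]\cdot\{F\}$ to $\pm d\mathcal M\wedge\dlog F$. Here $d\mathcal M\in H^1(\bar C,\OO)\otimes\Omega^1_{K/k}$ is the differential of the map from $\Spec K$ to the Picard scheme defined by $\mathcal M$. This differential is zero for $\OO(o)$, so the homomorphism factors through $SK_1(C_K)/p$. For $\mathcal L$ it is a non-zero multiple of $a^*\omega$. Thus \eqref{eq:zero} gives $a^*\omega\wedge\dlog F=0$, contradicting \eqref{eq:form}. \qed

\end{document}
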